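# Minimax kernel estimation of the law of a random persistence diagram, with or without a density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mike and Maroulas showed that a kernel estimator converges to the global probability density function (pdf) of a random persistence diagram, assuming that this pdf exists and satisfies three regularity conditions. We show that it does not exist for the Čech diagrams in their own examples, and we prove a convergence theorem that does not need it. For every semialgebraic filtration there are finitely many charts, independent of the data distribution, in which the diagram has densities as smooth as that of the data. A kernel estimator in these charts converges almost surely, uniformly and in total variation. It attains the minimax rates $(\log n/n)^{s/(2s+\Delta)}$ and $n^{-s/(2s+\Delta)}$, where $s$ is the smoothness and $\Delta$ is the rank of the persistence map. For Čech diagrams of $m>d$ points in $\mathbb R^d$, we show that $\Delta=md-d(d+1)/2$. For independent points we obtain a rate faster than $n^{-1/4}$ for all $m$ and $d$.

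## 1. Previous results and what is new

Let $W=\{(x,y):0\le x<y\}$. A random diagram in a fixed positive degree has a *global pdf* $f=(f_N)$ if, for each $N$, its law on $N$-point diagrams has a Lebesgue density $f_N$ on $W^N$. The main theorem of Mike and Maroulas [MM, Theorem 2] assumes that $f$ exists and that

- (A1) the diagram has at most $M$ points;
- (A2) each $f_N$ is bounded;
- (A3) $f_N(\xi)\le C_N|\xi|^{-2N}$.

It states that their kernel estimator, built from $n$ independent diagrams, converges to $f$ uniformly on compact sets. It gives no rate.

Later rates mostly concern the *expected* diagram, a measure on the plane that does not determine the law. Chazal and Divol [CD] used subanalytic geometry to show that it has a density. Rates for estimating it are due to them, to Divol and Lacombe [DLa], to Wu, Kim and Rinaldo [WKR] and, with covariates, to Pegoraro and Beraha [PB].

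For the full law of a point process, Huang, Jiang and Wang [HJW] bound the Wasserstein error of the empirical measure. This controls neither densities nor total variation. Minimax theory for singular laws, such as [TY], assumes a smooth supporting manifold and a regular density on it. I know of no earlier total variation rate for the law of a Čech or Rips diagram.

This paper proves the following.

1. Kernel estimation works without a global pdf and without (A2) or (A3). The hypotheses concern only the data. Convergence is almost sure, and the rates are minimax (Theorems 1 and 2). Consistency does not need (A1) either (Corollary 3).
2. Removing the pdf assumption is necessary. It fails already for six random points in the plane, and the singular mass tends to one exponentially in the number of points (Theorem 4).
3. For an arbitrary law, the total variation error of the estimator of [MM] tends to exactly twice the singular mass (Theorem 5).
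4. For independent points, the exponent of the rate exceeds $1/4$ in every dimension (Theorem 6).

The main geometric tool is the cellular Yomdin–Gromov lemma of Binyamini and Novikov [BN].

## 2. Statements

Write $I=(0,1)$, and let $I^0$ be a point of mass one. For signed measures, $\|\cdot\|$ is the total variation norm, so it equals the $L^1$ norm on densities. The Hölder norm $\|\cdot\|_{C^s}$ is the largest sup norm of a derivative of order at most $\ell=\lceil s\rceil-1$, plus the largest $(s-\ell)$-Hölder seminorm of a derivative of order $\ell$. Constants $c,C$ never depend on the sample size or the bandwidth.

### Models

A diagram is a finite multiset of triples (birth, death, degree), with infinite bars dropped. Sorting lexicographically identifies the *layer* of $N$-point diagrams with a subset of $\mathbb R^{3N}$.

A **model** consists of a nonempty open semialgebraic set $\Omega\subset I^q$ and a map $\Phi$ from $\Omega$ into finitely many layers, whose graph over each layer is semialgebraic. The unobserved data $X\in\Omega$ have an unknown density $\rho$. We observe independent copies $D_1,\dots,D_n$ of $\Phi(X)$, whose law is denoted $P_\rho$.

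The map $\Phi$ is smooth near every point outside a semialgebraic null set. Let $\Delta$ be the largest rank of its derivative at such points.

The definition covers the following cases.

- **The usual filtrations.** Suppose the filtration values of a finite complex are semialgebraic functions of $X$. The persistence pairing depends only on the order of these values, so $\Phi$ is semialgebraic (see [C+, B+]). This includes Čech and Rips filtrations of point clouds, delay embeddings of time series, and cubical filtrations of images. One may keep any set of degrees.
- **Gaussian noise.** Identify $I^q$ with $\mathbb R^q$ by applying $T(t)=\frac1{1-t}-\frac1t$ in each coordinate. Each derivative of $T$ is bounded by a polynomial in $|T|$. Hence the density of a bounded random signal plus independent nondegenerate Gaussian noise pulls back to a density in $C^s(I^q)$ for every $s$.
- **Finite mixtures of models.** Pad the data with uniform coordinates, and let one more coordinate select the component.

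### Main results

**Theorem 1 (structure).** Fix a model and an integer $r\ge1$. There are finitely many injective semialgebraic maps $\psi_j$ from $I^{k_j}$ into the space of diagrams, with disjoint images and $\max_jk_j=\Delta$, such that for every density $\rho$ on $\Omega$,
$$P_\rho=\sum_j(\psi_j)_*(g_j\,du)\qquad\text{with } g_j\in L^1(I^{k_j}).$$
If $\rho$ is uniformly continuous, so is each $g_j$. If $\rho$ is the restriction of a function in $C^s(I^q)$, with $0<s\le r$, then
$$\|g_j\|_{C^s}\le C\|\rho\|_{C^s}.$$
Neither the maps $\psi_j$ nor the constant $C$ depend on $\rho$.

To define the estimator, let $1/h$ be an integer and divide $I^k$ into cubes $Q$ of side $h$. Let $(e_{Q,a})_a$ be an orthonormal basis in $L^2(Q)$ of the polynomials of degree at most $r$, extended by zero. Put
$$K_h(u,u')=\sum_{Q,a}e_{Q,a}(u)e_{Q,a}(u'),$$
$$\hat g_j(u)=\frac1n\sum_{i:\,D_i\in\operatorname{im}\psi_j}K_h\big(u,\psi_j^{-1}(D_i)\big),\qquad \hat P=\sum_j(\psi_j)_*(\hat g_j\,du).$$
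The measure $\hat P$ may be signed. Replacing it by its normalized positive part at most doubles the total variation error.

Let $\mathcal F(s,L)$ be the set of functions $\rho$ on $I^q$ with $\|\rho\|_{C^s}\le L$ whose restriction to $\Omega$ is a probability density.

**Theorem 2 (convergence and minimax rates).** Assume $\Delta\ge1$.

(a) If $h\to0$ and $nh^\Delta\to\infty$, then for every density $\rho$ we have $\|\hat P-P_\rho\|\to0$ in mean and almost surely. If also $\rho$ is uniformly continuous and $nh^\Delta/\log n\to\infty$, then $\max_j\|\hat g_j-g_j\|_\infty\to0$ almost surely.

(b) Let $0<s\le r$. Uniformly over $\rho\in\mathcal F(s,L)$,
$$\mathbb E\|\hat P-P_\rho\|\le Cn^{-\frac{s}{2s+\Delta}}\qquad\text{if } h\asymp n^{-\frac1{2s+\Delta}},$$
$$\mathbb E\max_j\|\hat g_j-g_j\|_\infty\le C\Big(\frac{\log n}n\Big)^{\frac{s}{2s+\Delta}}\qquad\text{if } h\asymp\Big(\frac{\log n}n\Big)^{\frac1{2s+\Delta}}.$$

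(c) If $L>1/|\Omega|$, both rates are minimax over $\mathcal F(s,L)$. This holds even among estimators that observe the underlying data.

**Corollary 3.**

(a) One estimator attains the total variation rate of Theorem 2 for all $s\le r$ and all $L$ simultaneously.

(b) Fix a sequence of models. One estimator is consistent in mean total variation for every countable mixture of them, with arbitrary weights and arbitrary densities. In particular, the number of data points may be random and unbounded.

### Čech diagrams

Put $\Delta_{m,d}=md-d(d+1)/2$.

**Theorem 4.**

(a) For the full Čech diagram of $m\ge d+1$ points ranging over a cube or over $\mathbb R^d$, we have $\Delta=\Delta_{m,d}$. For Rips diagrams, and for any subset of the degrees, $\Delta\le\Delta_{m,d}$.

(b) Let $m_0=6$ if $d=2$, and $m_0=d+2$ if $d\ge3$. Let $p$ be a density on $\mathbb R^d$ that is bounded above and away from zero on some cube. There are a constant $c>0$ and a set $\mathcal Z$ of degree-one diagrams, Lebesgue-null in every $W^N$, with the following property. For all $m\ge m_0$, the degree-one Čech diagram of $m$ independent points from $p$ lies in $\mathcal Z$ with probability at least $1-e^{-cm}$.

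The three simulations in [MM] use $10$, $25$ and $100$ independent planar points with Gaussian noise. By (b), none of these diagrams has a global pdf, although individual layers may have densities. Any estimator whose output is a global pdf therefore has total variation error at least $2(1-e^{-cm})$, for every $n$. In the same examples, Theorem 2 with large $r$ gives error $O(n^{-1/2+\varepsilon})$ for any prescribed $\varepsilon>0$.

The dimension also improves. The bandwidth in [MM] is tuned to dimension $2M$. In $\mathbb R^3$ the number $M$ can be of order $m^2$ [EP], whereas $\Delta\le3m-6$.

### The setting of [MM] without (A1)–(A3)

The kernel of [MM] with bandwidth $\sigma$ moves each point of persistence at least $\sigma$ by an independent $N(0,\sigma^2\mathrm{Id})$ vector. The point is deleted if it crosses the diagonal, and is otherwise conditioned to lie in $W$. Points of smaller persistence, if there are any, are replaced by a random set near the diagonal. Let $\hat P^{\rm MM}$ be the average of these kernels over the sample.

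**Theorem 5.** Let $P$ be any law on finite diagrams in a fixed positive degree, with positive birth times. Let $\tau$ be the mass of its Lebesgue-singular part.

(a) Suppose $\sigma\to0$ and $n\sigma^{2N}\to\infty$ for every layer $N$ of positive probability, for example $\sigma=1/\log n$. Then $\|\hat P^{\rm MM}-P\|\to2\tau$ almost surely.

(b) Suppose layer $N$ has a continuous symmetric density $f_N$. Apply $K_h$ to the randomly ordered $N$-point observations in (birth, persistence) coordinates. If $h\to0$ and $nh^{2N}/\log n\to\infty$, the estimate converges to $f_N$ almost surely, uniformly on compact subsets of $W^N$.

### Independent points

The class $\mathcal F(s,L)$ allows dependence between the data points. Under independence the exponent stays bounded away from zero as $m$ and $d$ grow.

Write $\langle\xi\rangle=1+|\xi|_\infty$ and $\hat p(\xi)=\int p(x)e^{-2\pi i\xi\cdot x}dx$. Let $\mathcal S(s,L)$ be the set of densities supported in $[0,1/3]^d$ with
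$$\sum_{\xi\in\mathbb Z^d}\langle\xi\rangle^{2s}|\hat p(\xi)|^2\le L^2.$$

**Theorem 6.** Let $s>0$ and $m\ge2$. Let $P_p$ be the law of the Čech or Rips diagram, or of any translation-invariant statistic, of $m$ independent points with density $p$. There is an estimator $\tilde P$, based only on $n$ independent draws from $P_p$, such that
$$\sup_{p\in\mathcal S(s,L)}\mathbb E\|\tilde P-P_p\|\le C\,n^{-\frac14-\frac{s}{4s+2d}}.$$

**Scope.** The model must be known, and the constants depend on it, in particular on $m$ and $d$. I make no claim that the charts can be computed efficiently, or that the exponent in Theorem 6 is optimal.

## 3. Proof of Theorem 1

We use standard facts about semialgebraic sets and maps [BCR]. Cylindrical cell decompositions exist, maps are smooth off a set of lower dimension, and maps do not increase dimension. Call a semialgebraic subset of $\mathbb R^\ell$ *thin* if its dimension is less than $\ell$.

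Let $C^t_b$ denote the maps with bounded continuous derivatives up to order $t$. A **$t$-chart** is a semialgebraic $C^t_b$ map $\varphi:I^\ell\to I^\ell$ whose $i$th component depends only on $u_1,\dots,u_i$ and is strictly increasing in $u_i$. Its first $k$ components form an injective map $\varphi^{(k)}:I^k\to I^k$.

The following is [BN, Theorem 19], after rescaling $F$ and discarding cells of lower dimension.

> **Cellular Yomdin–Gromov lemma.** For every bounded semialgebraic map $F:I^\ell\to\mathbb R^a$ and every integer $t\ge1$, there are finitely many $t$-charts $\varphi$ with $F\circ\varphi\in C^t_b$ whose images cover $I^\ell$ up to a thin set.

We need the charts not to overlap. Refinements of this kind are due to Novikov and Zak [NZ]. We include a proof of the form that we use.

**Lemma 7.** The charts can be chosen so that, for any two of them and every $k\le\ell$, the maps $\varphi^{(k)}$ and $\varphi'^{(k)}$ are equal or have disjoint images.

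*Proof.* We use induction on $\ell$, the case $\ell=0$ being trivial. Take charts from the cellular lemma, and a cylindrical decomposition of $I^\ell$ adapted to their images. Each open cell
$$A=\{(y,y'):y\in B_A,\ a^-(y)<y'<a^+(y)\}$$
meets the image of some chart $\varphi_A$, and so lies inside it.

For $y\in B_A$, put $\lambda_A(y)=(\varphi_A^{(\ell-1)})^{-1}(y)$. The last component of $\varphi_A(\lambda_A(y),\cdot)$ is continuous and strictly increasing. The preimage of $(a^-(y),a^+(y))$ under it is therefore an interval $(\alpha_A(y),\beta_A(y))\subset I$. The functions $\lambda_A,\alpha_A,\beta_A$ are bounded and semialgebraic. Extend them by zero to $I^{\ell-1}$.

Apply the induction hypothesis to the map that lists $1_{B_A},\lambda_A,\alpha_A,\beta_A$ for all $A$, and call the resulting charts $\theta$. Since $1_{B_A}\circ\theta$ is continuous, the image of $\theta$ either lies in $B_A$ or misses it. In the first case define
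$$\varphi_{A,\theta}(w,v)=\varphi_A\Big(\lambda_A(\theta(w)),\ (1-v)\,\alpha_A(\theta(w))+v\,\beta_A(\theta(w))\Big).$$

The inner map is $C^t_b$, so $\varphi_{A,\theta}$ and $F\circ\varphi_{A,\theta}$ are $C^t_b$. The first $\ell-1$ components of $\varphi_{A,\theta}$ equal $\theta$, and the last increases strictly in $v$. Its image is $A\cap(\operatorname{im}\theta\times\mathbb R)$. These images are disjoint and cover $I^\ell$ up to a thin set. For $k<\ell$, the required property is inherited from the charts $\theta$. ∎

**Step 1: straightening the fibres.** For each layer, take a cylindrical decomposition of $\mathbb R^{3N}\times\mathbb R^q$ adapted to the graph $\{(\Phi(x),x)\}$, with the diagram coordinates first. The graph projects injectively to $\Omega$, so its cells have dimension at most $q$. Those of smaller dimension project to thin sets, and we discard them.

Let $A$ be a remaining cell of the graph, lying over a cell $B\subset\mathbb R^{3N}$ of dimension $k$. Parametrize by $I$, in order, the intervals that define $A$. This gives a semialgebraic homeomorphism
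$$I^k\times I^{q-k}\to A,\qquad (u,v)\mapsto(\gamma_B(u),x_A(u,v)),$$
in which $\gamma_B:I^k\to B$ depends only on $B$. The map $x_A:I^q\to\Omega$ is bounded and injective, and $\Phi(x_A(u,v))=\gamma_B(u)$.

**Step 2: the charts.** For each $B$, apply Lemma 7 with $t=r+1$ to the map that lists all $x_A$ with $A$ over $B$. For each resulting chart $\varphi$ and each such $A$, put
$$z=x_A\circ\varphi,\qquad\psi=\gamma_B\circ\varphi^{(k)}.$$
Let $(\psi_j)$ list the distinct maps $\psi$. Their images are disjoint, by Lemma 7 and because distinct cells $B$ are disjoint. Let $Z_j$ be the finite set of maps $z$ associated with $\psi_j$.

Each $z:I^q\to\Omega$ is injective and $C^{r+1}_b$. The images of the maps $z$ are disjoint and cover $\Omega$ up to a thin set. Moreover,
$$\Phi(z(u,v))=\psi_j(u)\qquad(z\in Z_j).\tag{1}$$

By invariance of domain, $z$ is a homeomorphism onto an open set. An injective semialgebraic map on a cube is a smooth immersion on a dense open subset. So (1) shows that $\Phi$ has rank $k_j$ on a dense open subset of $\operatorname{im}z$, and hence $k_j\le\Delta$. The set where $\Phi$ is smooth of rank $\Delta$ is open and nonempty, so it meets one of these subsets. Thus $\max_jk_j=\Delta$.

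**Step 3: the densities.** By (1) and the change of variables formula for injective $C^1$ maps, $P_\rho$ has the stated form, with
$$g_j(u)=\sum_{z\in Z_j}\int_{I^{q-k_j}}\rho(z(u,v))\,|\det Dz(u,v)|\,dv.\tag{2}$$

An injective continuous map from a connected open subset of $\mathbb R^q$ into $\mathbb R^q$ has constant local degree. That degree is the sign of the Jacobian wherever the Jacobian is nonzero. Hence $\det Dz$ does not change sign, and
$$|\det Dz|=\pm\det Dz\in C^r_b.$$

For $s\le r$, the chain and product rules bound the $C^s(I^q)$ norm of the integrand in (2) by $C\|\rho\|_{C^s}$. Integration over the fixed cube $I^{q-k_j}$ preserves this bound. Finally, $z$ and $\det Dz$ are Lipschitz. So if $\rho$ is uniformly continuous, then so are the integrand and $g_j$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

### Upper bounds

The estimates in this subsection are classical. Fix a chart, drop the index $j$, and write $k=k_j\le\Delta$. Choose the bases $e_{Q,a}$ as rescaled copies of one basis. Then $|e_{Q,a}|\le Ch^{-k/2}$ and $|K_h|\le Ch^{-k}$. Also, $K_h(u,u')=0$ unless $u$ and $u'$ lie in the same cube.

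**Bias.** We have $\mathbb E\hat g=\Pi_hg$, where $\Pi_h$ is the projection onto piecewise polynomials. On each cube it is bounded on $L^1$ and $L^\infty$, uniformly in $h$. So for each polynomial $\pi$ of degree at most $r$,
$$\sup_Q|\Pi_hg-g|\le C\sup_Q|g-\pi|.\tag{3}$$
By Taylor's theorem, $\|\Pi_hg-g\|_\infty\le Ch^s\|g\|_{C^s}$. Inequality (3) also gives $\Pi_hg\to g$ uniformly when $g$ is uniformly continuous. By density, $\Pi_hg\to g$ in $L^1$ for every integrable $g$.

**Fluctuation in $L^1$.** Put $p_Q=\int_Qg$. On $Q$ we have $\operatorname{Var}\hat g\le Ch^{-2k}p_Q/n$. Since $\sum_Qp_Q\le1$, Cauchy–Schwarz gives
$$\mathbb E\|\hat g-\Pi_hg\|_1\le C\sum_Q\sqrt{p_Q/n}\le C(nh^k)^{-1/2}.\tag{4}$$

**Fluctuation in $L^\infty$.** Suppose $g\le G$ on $Q$ and $nh^k\ge\log n$. Multiply any coefficient of $\hat g-\Pi_hg$ in the basis $(e_{Q,a})_a$ by $h^{-k/2}$. The result is an average of $n$ independent centred variables, each bounded by $Ch^{-k}$ and with variance at most $Gh^{-k}$. Bernstein's inequality gives
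$$\mathbb P\Big(\sup_Q|\hat g-\Pi_hg|>t\Big)\le C\exp\Big(-\frac{c\,nh^kt^2}{G+t}\Big).$$
For a large enough constant $C_G$, it follows that
$$\mathbb P\Big(\sup_Q|\hat g-\Pi_hg|>C_G\sqrt{\frac{\log n}{nh^k}}\Big)\le Cn^{-4}.\tag{5}$$
There are $h^{-k}\le n$ cubes, so the union of these events has probability at most $Cn^{-3}$.

**Conclusion.** The charts have disjoint images, so $\|\hat P-P_\rho\|=\sum_j\|\hat g_j-g_j\|_1$. The bias statements and (4) give convergence in mean. Changing one observation changes this norm by at most $C/n$. McDiarmid's inequality and the Borel–Cantelli lemma then give almost sure convergence. Uniform convergence follows from Theorem 1, (3), (5) and Borel–Cantelli. This proves (a).

For $\rho\in\mathcal F(s,L)$, Theorem 1 gives $\|g_j\|_{C^s}\le CL$. The two risks in (b) are therefore at most
$$C\big(h^s+(nh^\Delta)^{-1/2}\big)\qquad\text{and}\qquad C\Big(h^s+\sqrt{\frac{\log n}{nh^\Delta}}+n^{-2}\Big).$$
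The term $n^{-2}$ comes from the exceptional event, on which we use $|\hat g|\le Cn$. Substituting the stated bandwidths proves (b).

### Lower bounds

Choose $j$ with $k_j=\Delta$, and choose $z\in Z_j$. Take a closed box $U\times V\subset I^\Delta\times I^{q-\Delta}$, with $U$ a cube, near which $z$ is a smooth diffeomorphism.

Fix a smooth function $\eta$ of integral one supported in the interior of $V$. If $q=\Delta$, take $\eta=1$. Fix a nonzero $\beta\in C_c^\infty(I^\Delta)$ of integral zero. Divide $U$ into $H\asymp h^{-\Delta}$ cubes $u_i+hI^\Delta$, and put $\beta_i(u)=\beta((u-u_i)/h)$. Define
$$b_i(z(u,v))=\frac{\beta_i(u)\eta(v)}{|\det Dz(u,v)|}$$
on $z(U\times V)$, and $b_i=0$ elsewhere.

The functions $b_i$ have integral zero and disjoint compact supports in $\Omega$. Their derivatives of order $l$ are $O(h^{-l})$. For $\omega\in\{0,1\}^H$, set
$$\rho_\omega=|\Omega|^{-1}+\kappa h^s\sum_i\omega_ib_i.$$
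For small $\kappa>0$, independent of $h$, we have $\rho_\omega\in\mathcal F(s,L)$ and $\rho_\omega\ge1/(2|\Omega|)$.

By (2), the perturbation changes only $g_j$, and it adds exactly $\kappa h^s\sum_i\omega_i\beta_i$ to it. Writing $d_H$ for Hamming distance, we get, for $\omega\ne\omega'$,
$$\|P_{\rho_\omega}-P_{\rho_{\omega'}}\|=\kappa\|\beta\|_1h^{s+\Delta}d_H(\omega,\omega'),\qquad \|g_j^\omega-g_j^{\omega'}\|_\infty=\kappa\|\beta\|_\infty h^s.\tag{6}$$

If $d_H(\omega,\omega')=1$, the Kullback–Leibler divergence between the laws of $n$ copies of the *data* is at most
$$n\int_\Omega\frac{(\rho_\omega-\rho_{\omega'})^2}{\rho_{\omega'}}\le C\kappa^2nh^{2s+\Delta}.\tag{7}$$

For total variation, take $h\asymp n^{-1/(2s+\Delta)}$, so that (7) is bounded. By Assouad's lemma [T, Theorem 2.12], every estimator of $\omega$ has worst-case expected Hamming error at least $cH$. Apply this to the $\omega$ whose law is nearest to a given estimate. By (6), that estimate has worst-case risk at least $cHh^{s+\Delta}\asymp h^s$.

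For the sup norm, take $h\asymp(\log n/n)^{1/(2s+\Delta)}$, and use only $\omega=0$ and the $H$ unit vectors. For small $\kappa$ and large $n$, (7) is at most $\frac1{10}\log H$. Then (6) and [T, Theorem 2.5] give worst-case risk at least $ch^s$. This proves (c). ∎

### Proof of Corollary 3

We use Yatracos's minimum distance rule ([Y]; [DLu, Chapters 6–7]). Given probability measures $\mu_1,\dots,\mu_H$ and $n$ independent draws from any law $P$, it selects a candidate $\hat\mu$ with
$$\mathbb E\|\hat\mu-P\|\le3\min_i\|\mu_i-P\|+C\sqrt{\log(2H)/n},\tag{8}$$
where $C$ is absolute. We build normalized candidates from half of the sample and select with the other half.

For (a), take one candidate for each dyadic $h\in[1/n,1]$. One of them attains the rate. The last term of (8) is $O(\sqrt{\log\log n/n})$, which is negligible.

For (b), take one candidate for each $l\le n$. It uses the charts of the mixture of the first $l$ models, bandwidth $h\asymp1/\log n$, and the kernel of polynomial degree zero. Observations outside these charts are discarded.

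Fix $l$, and let $\epsilon_l$ be the total weight of the remaining models. By the $L^1$ estimates above, the contribution of the first $l$ models converges in mean to their part of $P$. The kernel is nonnegative with mass one, so the other observations contribute expected mass at most $\epsilon_l$. After normalization, the limit superior of the risk of this candidate is at most $4\epsilon_l$. Apply (8) and let $l\to\infty$. ∎

## 5. Proof of Theorem 4

The link between the persistence map and rigidity is developed in [B+]. The argument below is self-contained. Čech complexes are formed with closed balls.

### The dimension

Both diagrams are invariant under rigid motions. Every configuration is congruent to one with $x_1=0$ and $x_{i+1}\in\operatorname{span}(e_1,\dots,e_i)$ for $i\le d$. Such configurations form a linear space of dimension $\Delta_{m,d}$. Hence the image of $\Phi$ has dimension at most $\Delta_{m,d}$, and $\Delta\le\Delta_{m,d}$.

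For the reverse inequality, call an edge *Gabriel* if the closed ball having it as a diameter contains no other point of the configuration.

**The half-length $R$ of a Gabriel edge is a coordinate of the Čech diagram.** The edge enters at radius $R$, and at that radius it lies in no triangle. If its endpoints were not connected before radius $R$, a component dies at $R$. Otherwise the edge closes a cycle. Its coefficient is zero in all earlier cycles and in all boundaries at radius $R$, so a degree-one class is born at $R$. This class dies at a finite radius.

**Some configuration has $\Delta_{m,d}$ Gabriel edges whose lengths have independent differentials.** For $m=d+1$, take a regular simplex. For the induction step, note that both properties are open, so we may assume general position.

Choose a facet of the convex hull. Let $x_1,\dots,x_d$ be its vertices, $o$ its circumcentre within its hyperplane, and $\nu$ its outer normal. Add the point $y=o+t\nu$. For large $t$, the old Gabriel edges remain Gabriel.

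For $i\le d$, the edge $x_iy$ is Gabriel if $(x-x_i)\cdot(x-y)>0$ for every other old point $x$. If $x$ is a vertex of the facet, this product equals $|x-x_i|^2/2$. Otherwise $(x-x_i)\cdot\nu<0$, so the product tends to $+\infty$ with $t$.

We thus gain $d$ Gabriel edges. The vectors $y-x_i$ are independent, and the old lengths do not depend on $y$. So all the differentials remain independent.

Scale the final configuration into the cube. Near it, each of the $\Delta_{m,d}$ half-lengths equals some coordinate of $\Phi$. There are finitely many choices of layer and coordinates, and each holds on a semialgebraic set. One choice therefore holds on a nonempty open set. There $\Phi$ has rank at least $\Delta_{m,d}$, which proves (a).

### Singularity

**Seeds.** We first find $m_0$ points whose degree-one diagram has at least $N_0$ points, where $2N_0>\Delta_{m_0,d}$.

For $d=2$, take a regular pentagon inscribed in the unit circle, together with its centre. The spokes enter at radius $0.5$ and the sides at $\sin36^\circ<0.59$. The five central triangles enter at $1/(2\cos36^\circ)>0.61$, and the diagonals at $\sin72^\circ>0.95$. At radius $0.6$, the complex is a connected graph with $6$ vertices and $10$ edges. So we may take $N_0=5$, and $2N_0=10>9=\Delta_{6,2}$.

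For $d\ge3$, glue two regular $d$-simplices with unit edges along a facet. At radius $0.55$, the complex contains every edge except the one joining the two apexes. It contains no triangle, since $0.55<1/\sqrt3$. Its first Betti number is
$$N_0=\binom{d+2}2-1-(d+1).$$
Then $2N_0=d^2+d-2>(d^2+3d)/2=\Delta_{d+2,d}$.

These complexes are unchanged by small perturbations. So there is a nonempty open set of $m_0$-point configurations, invariant under similarities, whose diagrams have at least $N_0$ points. Call its members *seeds*.

**The null set.** Let $S\subset\mathbb R^{2N_0}$ consist of all ordered selections of $N_0$ points from the degree-one diagram of some $m_0$-point configuration. As in the proof of (a), $S$ is semialgebraic of dimension at most $\Delta_{m_0,d}<2N_0$. Hence $S$ is null.

Let $\mathcal Z$ be the set of diagrams from which a member of $S$ can be selected. By Fubini's theorem, $\mathcal Z$ is null in every $W^N$.

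**Seeds occur.** Divide the cube in the hypothesis into equal cubical tiles. Choose their number to be of order $m$, and large enough that each tile has probability at most $1/(2m)$. Let $\delta$ be one tenth of the side of a tile.

Call a tile *good* if it contains exactly $m_0$ sample points, and these form a seed inside the concentric ball of radius $\delta$. Each tile is good with probability at least
$$\binom m{m_0}\Big(\frac{c_1}m\Big)^{m_0}\Big(1-\frac1{2m}\Big)^m\ge c_2>0.$$
So the expected number of good tiles is at least $c_3m$. Moving one point changes this number by at most $2$. By McDiarmid's inequality, the probability that no tile is good is at most $e^{-c_3^2m/2}$.

The seed in a good tile is at distance at least $4\delta$ from all other points. For radii in $[0,\delta]$, the Čech complex is therefore the disjoint union of the complex of the seed and that of the other points. At radius $\delta$, the complex of the seed is a full simplex. Thus every degree-one bar of the seed is a bar of the whole cloud, and the diagram lies in $\mathcal Z$. ∎

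## 6. Proof of Theorem 5

(a) Let $\mathsf K_\sigma(D)$ be the kernel of [MM], a measure of mass at most one. Let $\mathsf G_\sigma(D)$ be the law of the planar multiset obtained by moving every point of $D$ by an independent $N(0,\sigma^2\mathrm{Id})$ vector.

A fixed $D$ has finitely many points, all in the interior of $W$. For small $\sigma$ they all have persistence at least $\sigma$, and the probability that any moved point leaves $W$ tends to zero. Hence $\|\mathsf K_\sigma(D)-\mathsf G_\sigma(D)\|\to0$. By dominated convergence, replacing $\mathsf K_\sigma$ by $\mathsf G_\sigma$ changes the estimator by $o(1)$ in mean.

Write the Lebesgue decomposition $P=P_{\rm ac}+P_{\rm sing}$, with $P_{\rm sing}$ carried by a null set $E$. Split the modified estimator as $A_n+B_n$, where $B_n$ comes from the observations in $E$.

On layer $N$, the measure $A_n$ is obtained by forgetting the order in an ordinary Gaussian kernel estimator on $\mathbb R^{2N}$. That estimator is $L^1$-consistent for every density when $\sigma\to0$ and $n\sigma^{2N}\to\infty$ [D]. Apply this conditionally on the number of observations in that layer and outside $E$, and use the law of large numbers for that number. The expected error on layer $N$ then tends to zero. It is also at most twice the probability of the layer. Summing over $N$ by dominated convergence gives $\mathbb E\|A_n-P_{\rm ac}\|\to0$.

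The measure $B_n$ is absolutely continuous and has expected mass $\tau$. Hence $\mathbb E\|B_n-P_{\rm sing}\|=2\tau$, and so $\mathbb E\|\hat P^{\rm MM}-P\|\to2\tau$. Changing one observation changes the norm by at most $2/n$. McDiarmid's inequality and Borel–Cantelli give almost sure convergence.

(b) In these coordinates $W^N=([0,\infty)\times(0,\infty))^N$, which is tiled by the mesh cubes of side $h$. For small $h$, a given compact set meets $O(h^{-2N})$ cubes. They all lie in one fixed compact subset of $W^N$, on which $f_N$ is bounded and uniformly continuous. Estimates (3) and (5) hold cube by cube, so a union bound and Borel–Cantelli finish the proof. ∎

## 7. Proof of Theorem 6

**Step 1: the law depends on $p$ only through a weak norm.** For $p,p'\in\mathcal S(s,L)$, we claim that
$$\|P_p-P_{p'}\|\le mL^{m-1}\delta,\qquad\text{where }\ \delta=\sup_{\xi\in\mathbb Z^d}\langle\xi\rangle^{-s}|\hat p(\xi)-\hat p'(\xi)|.\tag{9}$$

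The statistic is a function of $(X_2-X_1,\dots,X_m-X_1)$. This vector has a density $F_p$ on the unit cube $(-\frac12,\frac12)^{d(m-1)}$. Therefore
$$\|P_p-P_{p'}\|\le\|F_p-F_{p'}\|_1\le\|F_p-F_{p'}\|_2.$$

The Fourier coefficients of $F_p$ are the products $\prod_{j=1}^m\hat p(\xi_j)$, indexed by the lattice $\xi_1+\dots+\xi_m=0$. The difference of the products for $p$ and $p'$ telescopes into the $m$ terms
$$\big(\hat p(\xi_i)-\hat p'(\xi_i)\big)\prod_{j<i}\hat p'(\xi_j)\prod_{j>i}\hat p(\xi_j).$$
On the lattice we have $\langle\xi_i\rangle\le\prod_{j\ne i}\langle\xi_j\rangle$. So the $i$th term has modulus at most
$$\delta\prod_{j<i}\langle\xi_j\rangle^s|\hat p'(\xi_j)|\prod_{j>i}\langle\xi_j\rangle^s|\hat p(\xi_j)|.$$
The variables $(\xi_j)_{j\ne i}$ parametrize the lattice freely. Hence this term has $\ell^2$ norm at most $\delta L^{m-1}$. Parseval's identity gives (9).

**Step 2: covering the class.** Given $\varepsilon>0$, round the real and imaginary parts of $\langle\xi\rangle^{-s}\hat p(\xi)/\varepsilon$ toward zero. This gives Gaussian integers $(w_\xi)$ with
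$$\sum_\xi\langle\xi\rangle^{4s}|w_\xi|^2\le R:=L^2/\varepsilon^2.$$
Two densities with the same array $(w_\xi)$ have $\delta\le3\varepsilon$.

Put $\vartheta(y)=\sum_{j\in\mathbb Z}e^{-yj^2}$. For every $t>0$, each admissible array satisfies $1\le\exp\big(tR-t\sum_\xi\langle\xi\rangle^{4s}|w_\xi|^2\big)$. Summing over arrays shows that their number $H$ obeys
$$\log H\le tR+2\sum_\xi\log\vartheta\big(t\langle\xi\rangle^{4s}\big)\le tR+2\int_{\mathbb R^d}\log\vartheta\big(t|x|_\infty^{4s}\big)\,dx=tR+Ct^{-d/(4s)}.$$
The second inequality holds because $\vartheta$ is decreasing and $|x|_\infty\le\langle\xi\rangle$ on $\xi+[0,1]^d$. The integral is finite because $\log\vartheta$ grows logarithmically at zero and decays exponentially at infinity.

Taking $t=R^{-4s/(4s+d)}$ gives $\log H\le C\varepsilon^{-2d/(4s+d)}$.

**Step 3: selection.** Choose one density for each array that occurs, and apply (8) to the corresponding laws. By (9), for $\varepsilon\le1$ the risk is at most
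$$9mL^{m-1}\varepsilon+Cn^{-1/2}\varepsilon^{-d/(4s+d)}.$$
Take $\varepsilon=n^{-(4s+d)/(8s+4d)}$, which balances the two terms. Since
$$\frac{4s+d}{8s+4d}=\frac14+\frac s{4s+2d},$$
the theorem follows. ∎

## References

- [B+] D. Beers, H. Harrington, J. Leygonie, U. Lim, L. Theran. Fibers of point cloud persistence. arXiv:2411.08201.
- [BCR] J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
- [BN] G. Binyamini, D. Novikov. The Yomdin–Gromov algebraic lemma revisited. *Arnold Math. J.* 7 (2021), 419–430.
- [C+] M. Carrière, F. Chazal, M. Glisse, Y. Ike, H. Kannan, Y. Umeda. Optimizing persistent homology based functions. ICML, 2021.
- [CD] F. Chazal, V. Divol. The density of expected persistence diagrams and its kernel based estimation. arXiv:1802.10457.
- [D] L. Devroye. The equivalence of weak, strong and complete convergence in $L_1$ for kernel density estimates. *Ann. Statist.* 11 (1983), 896–904.
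- [DLa] V. Divol, T. Lacombe. Estimation and quantization of expected persistence diagrams. ICML, 2021.
- [DLu] L. Devroye, G. Lugosi. *Combinatorial Methods in Density Estimation*. Springer, 2001.
- [EP] H. Edelsbrunner, J. Pach. Maximum Betti numbers of Čech complexes. SoCG, 2024.
- [HJW] D. Huang, T. Jiang, H. Wang. Wasserstein convergence rates for empirical measures of point processes. arXiv:2604.23928.
- [MM] J. L. Mike, V. Maroulas. Nonparametric estimation of probability density functions of random persistence diagrams. arXiv:1803.02739. Journal version with C. Oballe: *J. Mach. Learn. Res.* 20(151) (2019), 1–49. Theorem numbers and examples refer to the arXiv version.
- [NZ] D. Novikov, B. Zak. Fortifying the Yomdin–Gromov algebraic lemma. arXiv:2301.04953.
- [PB] M. Pegoraro, M. Beraha. Weighted persistence intensity regression. arXiv:2609.01387.
- [T] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
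- [TY] R. Tang, Y. Yang. Minimax rate of distribution estimation on unknown submanifold under adversarial losses. arXiv:2202.09030.
- [WKR] W. Wu, J. Kim, A. Rinaldo. On the estimation of persistence intensity functions and linear representations of persistence diagrams. AISTATS, PMLR 238 (2024), 3610–3618.
- [Y] Y. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13 (1985), 768–774.
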